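\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\LAut}{LAut}
\DeclareMathOperator{\LOut}{LOut}
\DeclareMathOperator{\LPAut}{LPAut}
\DeclareMathOperator{\FD}{FDeck}
\DeclareMathOperator{\Deck}{Deck}
\DeclareMathOperator{\IA}{IA}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Liftable automorphisms along arbitrary graph maps]{Liftable automorphisms of right-angled Artin groups along arbitrary graph maps}
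\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_\Lambda\to A_\Gamma$ be a surjection of right-angled Artin groups which sends each standard generator to a standard generator or to the identity. We give an explicit finite generating set for the group of automorphisms of $A_\Gamma$ that lift to $A_\Lambda$, and we prove that this group is of type VF. Finite generation was previously known for regular coverings of graphs without isolated vertices.

If no edge is collapsed, for instance for any covering map, the group is generated by Laurence's elementary automorphisms and is a finite extension of a relative automorphism group. In general a further kind of generator is needed, and for arbitrary surjections of right-angled Artin groups finite generation fails.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_\Gamma$ be the right-angled Artin group (RAAG) of a finite simplicial graph $\Gamma$. We call a surjective homomorphism $\phi:A_\Lambda\to A_\Gamma$ \emph{standard} if it restricts to a map $\varphi:V\Lambda\to V\Gamma\cup\{1\}$ on vertices. Many familiar maps are of this kind:
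\begin{enumerate}
\item the maps induced by covering maps of graphs, and by all other simplicial maps which are onto on vertices;
\item the abelianization, and the map to $\Z$ which defines the Bestvina--Brady group;
\item the retractions obtained by killing a set of vertices.
\end{enumerate}
An automorphism $f$ of $A_\Gamma$ is \emph{liftable} if $f\phi=\phi F$ for some $F\in\Aut(A_\Lambda)$, which is then a \emph{lift} of $f$. The liftable automorphisms form a group $\LAut(\varphi)$, whose image in $\Out(A_\Gamma)$ we denote by $\LOut(\varphi)$. Let $\LPAut(\varphi)$ be the subgroup of those which send every vertex to a conjugate of itself.

These groups were introduced by Oh, Seo and Tranchida \cite{OST}. Their main theorem concerns a regular covering map of graphs without isolated vertices. It says that $\LAut(\varphi)$ is then generated by inversions and by the liftable graph symmetries, transvections and partial conjugations, and that $\LPAut(\varphi)$ is generated by liftable partial conjugations. We know of no earlier result of this kind for a wider class of maps, and none on finite presentability.

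We remove all hypotheses on $\varphi$ and strengthen the conclusion. Say that $\varphi$ is \emph{non-collapsing} if $\varphi^{-1}(v)$ spans no edge for every $v\in V\Gamma$. A \emph{weight} at $v$ is a function $g:\Gamma\setminus\st(v)\to\Z$ which is constant on components. It defines the \emph{weighted partial conjugation} $P^v_g$, which fixes $\st(v)$ pointwise and sends every other vertex $x$ to $v^{g(x)}xv^{-g(x)}$. Partial conjugations correspond to weights with values in $\{0,1\}$. Recall that a group is of \emph{type F} if it has a finite classifying space, and of \emph{type VF} if it has a finite-index subgroup of type F.

\begin{introthm}[Theorems \ref{thm:generation} and \ref{thm:VF}]\label{main}
Let $\phi:A_\Lambda\to A_\Gamma$ be any standard surjection.
\begin{enumerate}
\item $\LAut(\varphi)$ is generated by the inversions, the liftable graph symmetries, the liftable transvections, and finitely many liftable weighted partial conjugations. The latter generate $\LPAut(\varphi)$.
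\item If $\varphi$ is non-collapsing, then the word ``weighted'' can be omitted. This applies to every covering map, regular or not, with or without isolated vertices.
\item $\LAut(\varphi)$ and $\LOut(\varphi)$ are of type VF, and $\LPAut(\varphi)$ is of type F. In particular, all three are finitely presented.
\end{enumerate}
\end{introthm}

The hypotheses that remain cannot be dropped. If a single edge is collapsed, the liftable elementary automorphisms may generate a subgroup of infinite index in $\LAut(\varphi)$ (Example~\ref{ex:weights}). For a surjection of RAAGs which is not standard, the group of liftable automorphisms need not be finitely generated (Example~\ref{ex:nonstandard}).

\subsection{Criteria for liftability}
The generators in Theorem~\ref{main} can be read off from the graphs. Write $u\lesssim u'$ if $\lk(u)\subseteq\st(u')$, and put $\Lambda_{\gtrsim u}=\{u'\mid u\lesssim u'\}$. For $\Delta\subseteq\Lambda$, let $\varphi(\Delta)$ be the set of \emph{vertices} in the image of $\Delta$, so that $\phi(A_\Delta)=A_{\varphi(\Delta)}$. For $v\in\Gamma$, let
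\[X_v=\varphi^{-1}(\Gamma\setminus\st(v)).\]
Let $\widetilde L_v\leq\Z^{X_v}$ be spanned by the indicator functions of the sets $C\cap X_v$, where $C$ is a component of $\Lambda\setminus\st(u)$ for some $u\in\varphi^{-1}(v)$.

\begin{introthm}[Sections \ref{sec:elementary}--\ref{sec:conjugating}]\label{criteria}
For any standard surjection, the following hold.
\begin{enumerate}
\item A transvection $v\mapsto vw$ is liftable if and only if for each $u\in\varphi^{-1}(v)$ there is $u'\in\varphi^{-1}(w)$ with $u\lesssim u'$.
\item $P^v_g$ is liftable if and only if $g\circ\varphi\in\widetilde L_v$.
\item A graph symmetry $\sigma$ of $\Gamma$ is liftable if and only if there is a graph symmetry $\tau$ of $\Lambda$ such that $\sigma(\varphi(\Lambda_{\gtrsim u}))=\varphi(\Lambda_{\gtrsim\tau(u)})$ for all $u\in\Lambda$.
\end{enumerate}
\end{introthm}

For regular coverings, criteria of this type are given in \cite[Theorem 3]{OST}. There, necessity for transvections and partial conjugations is proved only in the absence of isolated vertices.

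\subsection{Comparison with relative automorphism groups}
Let $\Aut^0(A_\Gamma)$ be the subgroup generated by inversions, transvections and partial conjugations. Given a family $\cG$ of subgraphs, Day and Wade \cite{DW} studied the \emph{relative automorphism group} $\Aut^0(A_\Gamma;\cG)$. It consists of the elements of $\Aut^0(A_\Gamma)$ which preserve the conjugacy class of $A_\Theta$ for each $\Theta\in\cG$. The relation between these groups and liftable groups is left open in \cite[Section 1.3]{OST}, and determining it is the key to our proofs.

Let $\cI$ be the family of subgraphs $\Delta\subseteq\Lambda$ for which $\Aut^0(A_\Lambda)$ preserves the conjugacy class of $A_\Delta$. Put $\cG_\varphi=\{\varphi(\Delta)\mid\Delta\in\cI\}$. We say that $f\in\Aut(A_\Gamma)$ is \emph{compatible} with a graph symmetry $\tau$ of $\Lambda$ if $f(A_{\varphi(\Delta)})$ is conjugate to $A_{\varphi(\tau\Delta)}$ for all $\Delta\in\cI$.

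\begin{introthm}[Theorem \ref{thm:generation}, Example \ref{ex:realize}]\label{relative}
Every liftable automorphism is compatible with some graph symmetry of $\Lambda$. If $\varphi$ is non-collapsing, then the converse holds, and $\Aut^0(A_\Gamma;\cG_\varphi)$ is a finite-index subgroup of $\LAut(\varphi)$. Every relative automorphism group $\Aut^0(A_\Gamma;\cG)$ arises in this way from a non-collapsing standard surjection.
\end{introthm}

In particular, this answers the first question of \cite[Section 1.4]{OST}, which asks for a necessary condition for liftability. When edges are collapsed, $\LAut(\varphi)$ may be much smaller than the relative group. We show that it is still virtually a \emph{full} subgroup of that group, in a sense defined in Section~\ref{sec:pre}, and that all full subgroups are of type VF.

\subsection{Lifts of the identity}
Let $\FD(\varphi)$ be the group of lifts of the identity, and let $\IA(A_\Lambda)$ be the group of automorphisms acting trivially on $H_1(A_\Lambda)$. For regular coverings without isolated vertices, $\FD(\varphi)$ is virtually contained in $\IA(A_\Lambda)$ by \cite[Theorem 2]{OST}. We find exactly which coverings have this property.

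\begin{introthm}[Section \ref{sec:identity}]\label{kernel}
Let $\varphi:\Lambda\to\Gamma$ be a covering map of graphs which is not an isomorphism. Then $\FD(\varphi)\cap\IA(A_\Lambda)$ has finite index in $\FD(\varphi)$ if and only if $\Gamma$ has no isolated vertex. In that case
\[\FD(\varphi)=(\FD(\varphi)\cap\IA(A_\Lambda))\rtimes\Deck(\varphi),\]
and every liftable graph symmetry of $\Gamma$ lifts to a graph symmetry of $\Lambda$.
\end{introthm}

\subsection{Guide to readers}
Section~\ref{sec:pre} recalls the results of Laurence and Day--Wade on which we rely. No result of \cite{OST} is used in the proofs. Section~\ref{sec:elementary} constructs lifts, and Sections~\ref{sec:symmetries} and~\ref{sec:conjugating} give the obstructions to lifting. We find generators in Section~\ref{sec:generation} and classifying spaces in Section~\ref{sec:VF}. Section~\ref{sec:identity} treats coverings, and Section~\ref{sec:examples} contains the examples.

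\section{Preliminaries}\label{sec:pre}

Graphs are finite and simplicial. Subgraphs are induced, and are identified with their vertex sets. The subgroup generated by $\Theta\subseteq\Gamma$ is $A_\Theta$. The relation $\lesssim$ is a preorder, and two vertices are \emph{equivalent} if each is below the other. For a vertex $t$, let $e_t:A_\Gamma\to\Z$ be the exponent sum of $t$.

\begin{lemma}\label{lem:exponent}
If $x\in\Theta$ and $cxc^{-1}\in A_\Theta$, then $e_t(c)=0$ for all $t\notin\Theta\cup\st(x)$.
\end{lemma}
\begin{proof}
Let $r:A_\Gamma\to A_\Theta$ be the retraction killing the other vertices. Then $cxc^{-1}=r(c)xr(c)^{-1}$. So $r(c)^{-1}c$ lies in the centralizer of $x$, which is $A_{\st(x)}$ by \cite{Ser}.
\end{proof}

\subsection{Automorphisms of RAAGs}
The \emph{elementary} automorphisms are of four kinds:
\begin{itemize}
\item graph symmetries;
\item inversions $v\mapsto v^{-1}$;
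\item transvections $T_v^w:v\mapsto vw$, where $v\lesssim w$ and $v\ne w$;
\item partial conjugations $P^v_C=P^v_{\one_C}$, where $C$ is a union of components of $\Gamma\setminus\st(v)$.
\end{itemize}
By Laurence \cite{Lau}, they generate $\Aut(A_\Gamma)$. Graph symmetries normalize $\Aut^0(A_\Gamma)$, so every automorphism has the form $\tau F_0$ with $\tau$ a graph symmetry and $F_0\in\Aut^0(A_\Gamma)$. The transposition of two equivalent vertices is a graph symmetry, and it is a product of inversions and transvections involving only these two vertices.

The map $g\mapsto P^v_g$ is a homomorphism, and constant weights give inner automorphisms. An automorphism $p$ is \emph{conjugating} if $p(y)=d_yyd_y^{-1}$ for every vertex $y$ and suitable $d_y\in A_\Gamma$. In that case the formula
\[\omega_v(p)(y)=e_v(d_y),\qquad y\in\Gamma\setminus\st(v),\]
does not depend on the choice of $d_y$, by Lemma~\ref{lem:exponent}. Conjugating automorphisms act trivially on homology, so $\omega_v(pq)=\omega_v(p)+\omega_v(q)$. Moreover $\omega_v(P^v_g)=g$, and $\omega_v(P^w_h)=0$ for $w\neq v$.

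\subsection{Relative automorphism groups}
An automorphism \emph{preserves} a subgraph $\Theta$ if it sends $A_\Theta$ to a conjugate of itself. Fix a family $\cG$ of subgraphs and let $G=\Aut^0(A_\Gamma;\cG)$. A subgraph is \emph{invariant} if all elements of $G$ preserve it. For $K\leq\Aut(A_\Gamma)$, let $\overline K$ be its image in $\Out(A_\Gamma)$. Let $K[3]$ and $\overline K[3]$ be the kernels of the actions on $H_1(A_\Gamma;\Z/3)$.

\begin{theorem}[Day--Wade \cite{DW}]\label{thm:DW}\
\begin{enumerate}
\item $\Aut^0(A_\Gamma)$ preserves $\Gamma_{\gtrsim v}$ for every vertex $v$.
\item Inversions preserve every subgraph. $T_x^y$ preserves $\Theta$ if and only if $x\notin\Theta$ or $y\in\Theta$. $P^v_C$ preserves $\Theta$ if and only if $v\in\Theta$, or $\Theta\setminus\st(v)$ is contained in $C$ or disjoint from $C$.
\item $G$ is generated by the inversions, transvections and partial conjugations that it contains.
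\item Suppose that $\cG$ contains all invariant subgraphs, and let $\Delta\in\cG$ be proper. Restricting representatives that stabilize $A_\Delta$ defines a homomorphism $R:\overline G\to\Out(A_\Delta)$. Its image is that of $\Aut^0(A_\Delta;\{\Theta\cap\Delta\mid\Theta\in\cG\})$.
\item $\overline G[3]$ is of type F.
\end{enumerate}
\end{theorem}

Items (1)--(4) are Proposition 3.3, Lemma 2.2, Theorem D and Theorem E of \cite{DW}. Item (5) is the relative form in which Theorem B of \cite{DW} is proved there.

We use the relative order and relative components of \cite{DW}. Write $x\preceq y$ if $x\lesssim y$ and every member of $\cG$ containing $x$ contains $y$. Call two vertices of $\Gamma\setminus\st(v)$ related if they are adjacent, or if they lie in a common member of $\cG$ which omits $v$. The classes of the equivalence relation so generated are the \emph{$v$-blocks}. Let $M_v$ be the group of weights at $v$ which are constant on $v$-blocks. For $\cG=\emptyset$, the order is $\lesssim$ and the $v$-blocks are the components of $\Gamma\setminus\st(v)$.

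By Theorem~\ref{thm:DW}(2), $T_x^y\in G$ if and only if $x\preceq y$, and $P^v_C\in G$ if and only if $C$ is a union of $v$-blocks. So the order and the blocks depend only on $G$. By (2) and (3), a subgraph $\Theta$ is invariant if and only if
\begin{itemize}
\item[(I1)] $x\in\Theta$ and $x\preceq y$ imply $y\in\Theta$, and
\item[(I2)] for each $t\notin\Theta$, the set $\Theta\setminus\st(t)$ meets at most one $t$-block.
\end{itemize}
In particular, intersections of invariant subgraphs are invariant.

\begin{lemma}\label{lem:invariant}\
\begin{enumerate}
\item The subgraph $\Gamma_{\succeq x}=\{y\mid x\preceq y\}$ is invariant.
\item If $\Theta$ is invariant and $c\in\Theta$, then $\Theta\cup\lk(c)$ is invariant.
\item If $x\notin\st(v)$ and $x\preceq v$, then $\{x\}$ is a $v$-block. Every $v$-block $C$ not of this form lies in an invariant subgraph $\widehat C$ which omits $v$.
\end{enumerate}
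\end{lemma}
\begin{proof}
(1) This is the intersection of $\Gamma_{\gtrsim x}$ with the members of $\cG$ containing $x$.

(2) If $y\in\lk(c)$ and $y\preceq t$, then $t\in\st(c)$, which gives (I1). If $t\notin\Theta\cup\lk(c)$, then $c\notin\st(t)$, and both $\Theta\setminus\st(t)$ and $\lk(c)\setminus\st(t)$ lie in the $t$-block of $c$.

(3) The first assertion is immediate from the definitions. For the second, let $\mathcal F$ be the family of invariant subgraphs which meet $C$ and omit $v$, and let $\widehat C$ be their union. Then (I1) holds. For $c\in C$ we have $c\not\preceq v$, so $\Gamma_{\succeq c}\cup\lk(c)\in\mathcal F$ by (1) and (2). Thus $\widehat C$ contains $C$ and all its neighbours.

Let $t\notin\widehat C$, so that $C\cap\st(t)=\emptyset$. For $\Theta\in\mathcal F$, the set $\Theta\setminus\st(t)$ lies in one $t$-block and meets $C$. The members of $\cG$ which meet $C$ and omit $v$ belong to $\mathcal F$, so $C$ also lies in one $t$-block. Hence (I2) holds.
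\end{proof}

A $v$-block is \emph{shared} (with $w$) if it is also a $w$-block for some $w\notin\st(v)$. For $\cG=\emptyset$, the next two lemmas are the well-known facts about separating intersections of links; see \cite{GPR,DW2}.

\begin{lemma}\label{lem:nest}
Let $w\notin\st(v)$, and let $C$ be a $v$-block not containing $w$. Then $C$ lies in a $w$-block. More precisely, either $C$ is shared with $w$, or $C$ lies in the $w$-block of $v$.
\end{lemma}
\begin{proof}
Since $w\notin C$, no vertex of $C$ is adjacent to $w$, and a member of $\cG$ which meets $C$ and omits $v$ must omit $w$. So $C$ lies in a $w$-block $C'$. If $v\notin C'$, then $C'\subseteq C$ by symmetry.
\end{proof}

\begin{lemma}\label{lem:commute}
Let $g\in M_v$ and $h\in M_w$. Then $P^v_g$ and $P^w_h$ commute in each of the following cases:
\begin{enumerate}
\item $w\in\st(v)$;
\item $w\notin\st(v)$, $g(w)=0=h(v)$, and $g$ vanishes on all $v$-blocks shared with $w$.
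\end{enumerate}
\end{lemma}
\begin{proof}
In both cases the two automorphisms fix $v$ and $w$. In case (1), $v$ and $w$ commute. In case (2), Lemma~\ref{lem:nest} shows that $g$ is supported in the $w$-block of $v$, where $h$ vanishes, so the supports are disjoint.
\end{proof}

We call a subgroup $K\leq G$ \emph{full} if it contains all inner automorphisms, all inversions, all transvections belonging to $G$, and $P^v_C$ for every vertex $v$ and every shared $v$-block $C$.

\section{Liftable elementary automorphisms}\label{sec:elementary}

Fix a standard surjection $\phi:A_\Lambda\to A_\Gamma$, and put $G_\varphi=\Aut^0(A_\Gamma;\cG_\varphi)$. In Sections \ref{sec:elementary}--\ref{sec:conjugating}, the order $\preceq$ and the blocks in $\Gamma$ refer to $\cG_\varphi$. In $\Lambda$ we apply Section~\ref{sec:pre} with the empty family, so that $\cI$ is the family of invariant subgraphs. Adjacent vertices of $\Lambda$ have commuting images, so $X_v\cap\st(u)=\emptyset$ for $u\in\varphi^{-1}(v)$.

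\subsection{Inversions and transvections}

\begin{lemma}\label{lem:transvection}
All inversions are liftable. A transvection $T_v^w$ lies in $G_\varphi$ if and only if for each $u\in\varphi^{-1}(v)$ there is $u'\in\varphi^{-1}(w)$ with $u\lesssim u'$. In that case it is liftable.
\end{lemma}
\begin{proof}
The lifts are the same as in \cite{OST}. The inversion of $v$ lifts to the product of the inversions of the vertices of $\varphi^{-1}(v)$. If $v\preceq w$ and $u\in\varphi^{-1}(v)$, then $w\in\varphi(\Lambda_{\gtrsim u})$, since this member of $\cG_\varphi$ contains $v$. This provides $u'$. Conversely, suppose that the vertices $u'$ exist. Then (I1) in $\Lambda$ gives $v\preceq w$, and the product of the $T_u^{u'}$ over $u\in\varphi^{-1}(v)$ is a lift.
\end{proof}

\subsection{Partial conjugations}
Let $L_v$ be the group of weights $g$ at $v$ with $g\circ\varphi\in\widetilde L_v$. It is a finitely generated abelian group and contains the constants.

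\begin{lemma}\label{lem:weighted}
If $g\in L_v$, then $P^v_g$ is liftable and $g\in M_v$.
\end{lemma}
\begin{proof}
Write $g\circ\varphi=k|_{X_v}$ with $k=\sum n_i\one_{C_i}$, where $C_i$ is a component of $\Lambda\setminus\st(u_i)$ and $\varphi(u_i)=v$. Let $F$ be the product of the $(P^{u_i}_{C_i})^{n_i}$.

Suppose a homomorphism $A_\Lambda\to A_\Gamma$ has the form $x\mapsto v^{m(x)}\phi(x)v^{-m(x)}$ on vertices. It sends $u_i$ to $v$, so precomposing it with $(P^{u_i}_{C_i})^{n_i}$ adds $n_i\one_{C_i}$ to $m$. Hence $\phi F(x)=v^{k(x)}\phi(x)v^{-k(x)}$ for all vertices $x$. Since $\phi(x)$ commutes with $v$ when $x\notin X_v$, we get $\phi F=P^v_g\phi$.

If $\Delta\in\cI$ and $v\notin\varphi(\Delta)$, then (I2) shows that each $\one_{C_i}$ is constant on $\Delta\cap X_v$. So $g\in M_v$.
\end{proof}

Partition $X_v$ into \emph{$v$-cells}: two vertices are in the same cell if they lie in the same component of $\Lambda\setminus\st(u)$ for every $u\in\varphi^{-1}(v)$.

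\begin{lemma}\label{lem:cell}
The image of a $v$-cell lies in a single $v$-block.
\end{lemma}
\begin{proof}
Suppose that the cell has at least two vertices. For $u\in\varphi^{-1}(v)$, let $C_u$ be the component of $\Lambda\setminus\st(u)$ containing it. By Lemma~\ref{lem:invariant}(3), $\Delta=\bigcap_u\widehat C_u$ belongs to $\cI$, contains the cell, and misses $\varphi^{-1}(v)$. So $\varphi(\Delta)\in\cG_\varphi$ contains the image of the cell and omits $v$.
\end{proof}

\begin{proposition}\label{prop:shared}
Let $S$ be a $v$-block. If $\varphi^{-1}(v)$ spans no edge, or if $S$ is shared, then $\one_S\in L_v$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:cell}, $\varphi^{-1}(S)$ is a union of cells. So it suffices to show that $\one_Y\in\widetilde L_v$ for each cell $Y\subseteq\varphi^{-1}(S)$. Fix $x\in Y$. For $a\in\Lambda\setminus\st(x)$, let $D(a)$ be the component of $\Lambda\setminus\st(a)$ containing $x$. Lemma~\ref{lem:nest} gives, for $a,b\in\Lambda\setminus\st(x)$,
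\begin{equation}\label{eq:nest}
b\notin\st(a)\ \text{ and }\ b\notin D(a)\quad\Longrightarrow\quad D(a)\subseteq D(b).
\end{equation}
Choose $u_1,\dots,u_r\in\varphi^{-1}(v)$ so that $D(u_1),\dots,D(u_r)$ are the distinct minimal members of $\{D(u)\mid u\in\varphi^{-1}(v)\}$. Then $Y=X_v\cap\bigcap_iD(u_i)$.

We claim that for each $j$ there is a vertex $a_j$ with $D(a_j)=D(u_j)$ and $a_j\notin\st(u_i)$ for all $i\ne j$. If $\varphi^{-1}(v)$ spans no edge, take $a_j=u_j$. Suppose instead that $S$ is shared with $w$. The vertices $\varphi(x)$ and $v$ lie in different $w$-blocks, so $x$ and $u_j$ lie in different $w$-cells. Thus there is $a_j\in\varphi^{-1}(w)$ with $u_j\notin D(a_j)$. In the same way, $x$ and $a_j$ lie in different $v$-cells, so there is $u\in\varphi^{-1}(v)$ with $a_j\notin D(u)$. By \eqref{eq:nest},
\[D(u)\subseteq D(a_j)\subseteq D(u_j),\]
and minimality forces equality. Since $a_j\in X_v$, the claim follows.

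Let $i\neq j$. As $D(u_i)\not\subseteq D(u_j)=D(a_j)$, we have $a_j\in D(u_i)$ by \eqref{eq:nest}. So every other component of $\Lambda\setminus\st(u_i)$ misses $a_j$. By Lemma~\ref{lem:nest}, such a component is contained in $D(u_j)$ or disjoint from it. Therefore
\[Y_i=\{y\in X_v\mid y\notin D(u_i),\text{ and } y\in D(u_j)\text{ for all }j<i\}\]
is the intersection of $X_v$ with a union of components of $\Lambda\setminus\st(u_i)$. The sets $Y_i$ partition $X_v\setminus Y$, so $\one_Y=1-\sum_i\one_{Y_i}\in\widetilde L_v$.
\end{proof}

Let $H_\varphi$ be the group generated by the inversions, the transvections in $G_\varphi$, and the $P^v_g$ with $v\in\Gamma$ and $g\in L_v$. The results of this section and Theorem~\ref{thm:DW}(3) give the following.

\begin{proposition}\label{prop:full}
$H_\varphi$ is a full subgroup of $G_\varphi$ and is contained in $\LAut(\varphi)$. If $\varphi$ is non-collapsing, then $L_v=M_v$ for all $v$, and $H_\varphi=G_\varphi$.
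\end{proposition}

\section{Liftable graph symmetries}\label{sec:symmetries}

We denote a standard surjection $\psi$ and its vertex map by the same letter. Call $\psi$ \emph{reduced} if there are no distinct vertices $u\lesssim u'$ with $\psi(u)=\psi(u')\neq1$.

\begin{lemma}\label{lem:nielsen}
Let $\psi,\psi':A_\Lambda\to A_\Gamma$ be standard surjections with $\psi(\Lambda_{\gtrsim u})=\psi'(\Lambda_{\gtrsim u})$ for all $u\in\Lambda$. Then $\psi'=\psi\beta$ for some $\beta\in\Aut^0(A_\Lambda)$. If both are reduced, then $\beta$ can be taken to be a graph symmetry as well.
\end{lemma}
\begin{proof}
Suppose that $u\lesssim u'$ are distinct and $\psi(u)=\psi(u')\neq1$. Then $\psi\circ(T_u^{u'})^{-1}$ kills $u$ and agrees with $\psi$ on the other vertices. It is standard and gives the same image to each $\Lambda_{\gtrsim x}$. Repeating this step, we may assume that $\psi$ and $\psi'$ are reduced.

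Let $E$ be the equivalence class of a vertex $u$. As $\psi$ is reduced, it is injective on the vertices of $E$ that it does not kill, and
\[\psi(E)=\psi(\Lambda_{\gtrsim u})\setminus\bigcup_{u'\in\Lambda_{\gtrsim u}\setminus E}\psi(\Lambda_{\gtrsim u'}).\]
The same holds for $\psi'$, so $\psi(E)=\psi'(E)$ and the two maps differ on $E$ by a permutation of $E$. The product of these permutations over all classes is a graph symmetry lying in $\Aut^0(A_\Lambda)$.
\end{proof}

The matrix of $f\in\Aut(A_\Gamma)$ on $H_1(A_\Gamma)$ has nonzero determinant. So there is a permutation $\sigma$ of $V\Gamma$ with $e_{\sigma(v)}(f(v))\neq0$ for all $v$. We call any such $\sigma$ a \emph{diagonal} of $f$. This is a homological version of \cite[Lemma 6.2]{Lau}. The identity is a diagonal of every transvection and of every conjugating automorphism.

\begin{proposition}\label{prop:symmetry}
Let $f\in\Aut(A_\Gamma)$, and let $\sigma$ be a diagonal of $f$.
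\begin{enumerate}
\item If $f$ is compatible with $\tau$, then $\sigma$ is a graph symmetry, $\sigma^{-1}f\in G_\varphi$, and $\sigma^{-1}\phi\tau=\phi\beta$ for some $\beta\in\Aut^0(A_\Lambda)$. In particular $\sigma$ is liftable, with lift $\tau\beta^{-1}$.
\item If $f$ has a lift $\tau F_0$, with $\tau$ a graph symmetry and $F_0\in\Aut^0(A_\Lambda)$, then $f$ is compatible with $\tau$. Moreover, $\beta F_0\in\Aut^0(A_\Lambda)$ is a lift of $\sigma^{-1}f$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $f(A_\Theta)$ is conjugate to $A_{\Theta'}$, then homology shows that $\sigma(\Theta)\subseteq\Theta'$ and $|\Theta|=|\Theta'|$. So $\sigma(\Theta)=\Theta'$.

Write $f=\rho f_1$ with $\rho$ a graph symmetry and $f_1\in\Aut^0(A_\Gamma)$. By Theorem~\ref{thm:DW}(1) and the previous observation, $\sigma(\Gamma_{\gtrsim v})=\rho(\Gamma_{\gtrsim v})$ for all $v$. So $\sigma^{-1}\rho$ preserves every equivalence class, and is therefore a graph symmetry in $\Aut^0(A_\Gamma)$. Thus $\sigma$ is a graph symmetry and $\sigma^{-1}f\in\Aut^0(A_\Gamma)$.

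The same observation gives
\begin{equation}\label{eq:sigma}
\sigma(\varphi(\Delta))=\varphi(\tau\Delta)\qquad\text{for all }\Delta\in\cI.
\end{equation}
Hence $\sigma^{-1}f\in G_\varphi$, and Lemma~\ref{lem:nielsen} applies to $\phi$ and $\sigma^{-1}\phi\tau$.

(2) For $\Delta\in\cI$, the group $f(A_{\varphi(\Delta)})=\phi\tau F_0(A_\Delta)$ is conjugate to $\phi\tau(A_\Delta)=A_{\varphi(\tau\Delta)}$. Finally, $\sigma^{-1}f\phi=\sigma^{-1}\phi\tau F_0=\phi\beta F_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criteria}(1) and (3)]
A liftable transvection lies in $G_\varphi$ by Proposition~\ref{prop:symmetry}, so (1) follows from Lemma~\ref{lem:transvection}. A graph symmetry is a diagonal of itself, so the condition in (3) is necessary by Proposition~\ref{prop:symmetry}(2) and \eqref{eq:sigma}. It is sufficient by Lemma~\ref{lem:nielsen}, applied to $\phi$ and $\sigma^{-1}\phi\tau$.
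\end{proof}

\section{Liftable conjugating automorphisms}\label{sec:conjugating}

A lift of a conjugating automorphism need not be conjugating. Nevertheless, it gives the following constraint, which together with Lemma~\ref{lem:weighted} proves Theorem~\ref{criteria}(2).

\begin{proposition}\label{prop:obstruction}
If $p$ is conjugating and liftable, then $\omega_v(p)\circ\varphi\in\widetilde L_v$ for all $v\in\Gamma$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:symmetry}(2), $p$ has a lift $F\in\Aut^0(A_\Lambda)$. Put $U=\varphi^{-1}(v)$, and let $X^\circ$ be the set of $x\in X_v$ with $\Lambda_{\gtrsim x}\cap U=\emptyset$. If $x\in X_v\setminus X^\circ$, then $\{x\}$ is a component of $\Lambda\setminus\st(u)$ for some $u\in U$, so $\one_{\{x\}}\in\widetilde L_v$. It is therefore enough to show that $\omega_v(p)\circ\varphi$ agrees on $X^\circ$ with an element of $\widetilde L_v$.

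For $x\in X^\circ$, choose $c_x\in A_\Lambda$ with $F(A_{\Lambda_{\gtrsim x}})=c_xA_{\Lambda_{\gtrsim x}}c_x^{-1}$. Put $y=\varphi(x)$ and $\Theta=\varphi(\Lambda_{\gtrsim x})$. Then
\[d_yyd_y^{-1}=p(y)=\phi F(x)\in\phi(c_x)A_\Theta\phi(c_x)^{-1}.\]
Since $v\notin\Theta\cup\st(y)$, Lemma~\ref{lem:exponent} gives
\[\omega_v(p)(\varphi(x))=e_v(\phi(c_x))=\sum_{u\in U}e_u(c_x).\]

Fix $u\in U$ and a component $C$ of $\Lambda\setminus\st(u)$ which meets $X^\circ$. It remains to see that $e_u(c_x)$ is constant for $x\in C\cap X^\circ$. Let $\widehat C\in\cI$ be given by Lemma~\ref{lem:invariant}(3), and write $F(A_{\widehat C})=cA_{\widehat C}c^{-1}$. For $x\in C\cap X^\circ$ we have $\Lambda_{\gtrsim x}\subseteq\widehat C$, so $c^{-1}c_x$ conjugates $x$ into $A_{\widehat C}$. As $u\notin\widehat C\cup\st(x)$, Lemma~\ref{lem:exponent} gives $e_u(c_x)=e_u(c)$.
\end{proof}

\section{Finite generation of the liftable automorphism group}\label{sec:generation}

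We first show that the cosets of a full subgroup have very simple representatives.

\begin{proposition}\label{prop:cosets}
Let $G=\Aut^0(A_\Gamma;\cG)$ for an arbitrary family $\cG$. Let $H\leq G$ be a full subgroup which is generated by inversions, transvections and automorphisms $P^v_g$ with $g\in M_v$. Then every element of $G$ has the form
\[h\,P^{v_1}_{g_1}\cdots P^{v_k}_{g_k}\]
with $h\in H$, $g_i\in M_{v_i}$ and $v_1,\dots,v_k$ distinct.
\end{proposition}
\begin{proof}
Put $N_v=\{g\in M_v\mid P^v_g\in H\}$. This group contains the constants and the indicator functions of the shared blocks. It also contains $\one_{\{x\}}$ whenever $x\notin\st(v)$ and $x\preceq v$, because $P^v_{\{x\}}$ is then a product of inversions and transvections in $G$.

Call $v$ \emph{deficient} if $N_v\neq M_v$. We prove the statement, with all $v_i$ deficient, by induction on the number of deficient vertices. If there are none, then $H=G$ by Theorem~\ref{thm:DW}(3). Otherwise, choose $v$ to be $\preceq$-maximal among deficient vertices, and let $E=\{v'\mid v\preceq v'\preceq v\}$.

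\smallskip\noindent\emph{Step 1: if $v\preceq y$, then $\st(v)\subseteq\st(y)$.}
It suffices to show that $y\in\st(v)$. If not, then $\{v\}$ is a $y$-block. By Lemma~\ref{lem:nest}, every $v$-block other than that of $y$ is then shared. Thus $N_v=M_v$, a contradiction.

\smallskip
It follows that $E$ is a clique whose vertices have the same star and the same blocks. Let $\Sigma\leq H$ be generated by the inversions of vertices of $E$ and the transvections between vertices of $E$. It acts on the free abelian group $A_E$ and fixes all other vertices. If $\alpha\in\Sigma$ and $\alpha(v)=\prod_{v'\in E}(v')^{n_{v'}}$, then
\begin{equation}\label{eq:linear}
\alpha P^v_g\alpha^{-1}=\prod_{v'\in E}P^{v'}_{n_{v'}g}.
\end{equation}
The same formula holds with any vertex of $E$ in place of $v$. Since $\Sigma$ contains the permutations of $E$, we have $N_{v'}=N_v$ for all $v'\in E$. So $v$ may be regarded as an arbitrary vertex of $E$.

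Let $B$ be generated by the $P^{v'}_g$ with $v'\in E$ and $g\in M_{v'}$. It is abelian by Lemma~\ref{lem:commute}, and it is normalized by $\Sigma$. Let $H'$ be generated by
\begin{itemize}
\item the inversions of vertices outside $E$,
\item the transvections $T_x^y\in G$ with $\{x,y\}\not\subseteq E$, and
\item all $P^w_h$ with $w\in\Gamma$ and $h\in N_w$.
\end{itemize}
Then $H=\langle H',\Sigma\rangle$ and $\Inn(A_\Gamma)\leq H'$.

\smallskip\noindent\emph{Step 2: $\Sigma$ normalizes $H'$.}
Let $\alpha\in\Sigma$. It commutes with the inversions and transvections that involve no vertex of $E$. It commutes with $P^w_h$ for $w\notin E$, because $E$ lies in $\st(w)$ or in one component of its complement. For $w\in E$ we use \eqref{eq:linear}.

If $x\notin E$ and $y\in E$, then $\alpha T_x^y\alpha^{-1}$ sends $x$ to $x\alpha(y)$, and is a product of powers of the $T_x^{y'}$ with $y'\in E$. If $x\in E$ and $y\notin E$, then $y$ centralizes $A_E$ by Step 1, so $\alpha T_x^y\alpha^{-1}$ is a product of powers of the $T_{x'}^y$ with $x'\in E$.

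\smallskip\noindent\emph{Step 3: $B$ normalizes $H'$.}
Let $P=P^v_g$ with $g\in M_v$, and let $s$ be one of the generators of $H'$. We show that $P^{-1}sP\in H'$. This holds whenever $s$ commutes with $P^v_{g-l}$ for some $l\in N_v$, since then $P^{-1}sP=P^v_{-l}sP^v_l$. Inversions of vertices outside $E$ commute with $P$.

Let $s=P^w_h$. If $w\in\st(v)$, then $s$ commutes with $P$. Otherwise, after multiplying $s$ by an inner automorphism, we may assume that $h(v)=0$. There is $l\in N_v$ such that $g-l$ vanishes at $w$ and on the blocks shared with $w$, so Lemma~\ref{lem:commute}(2) applies.

Let $s=T_x^y$ with $x\neq v$. If $x\in\lk(v)$, then $y\in\st(v)$. Evaluating on $x$, we see that $s$ commutes with $P$ unless $x,y\notin\st(v)$ and $g(x)\neq g(y)$. In that exceptional case, the invariant subgraph $\Gamma_{\succeq x}$ meets two $v$-blocks, so $x\preceq v$ by (I2). We can then take $l=(g(x)-g(y))\one_{\{x\}}$.

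Finally, let $s=T_v^y$ with $y\notin E$. By the maximality of $v$, we have $N_y=M_y$. Since $\st(v)\subseteq\st(y)$ and $v\preceq y$, every $y$-block lies in a $v$-block. So the restriction $g'$ of $g$ to $\Gamma\setminus\st(y)$ belongs to $N_y$. The automorphism $sPs^{-1}$ fixes $\st(v)$ pointwise and conjugates each other vertex $z$ by $(vy)^{g(z)}$. Hence $sPs^{-1}=PP^y_{g'}$, that is, $P^{-1}sP=P^y_{g'}s\in H'$.

\smallskip
By Steps 2 and 3, the group $H_1=\langle H,B\rangle$ equals $H'\Sigma B=HB$. It satisfies the hypotheses of the proposition, and its deficient vertices are deficient vertices of $H$ outside $E$. Every element of $B$ is a product with one factor $P^{v'}_g$ for each $v'\in E$. So the inductive hypothesis for $H_1$ gives the statement for $H$.
\end{proof}

\begin{theorem}\label{thm:generation}
For every standard surjection, each element of $\LAut(\varphi)$ is the product of a liftable graph symmetry and an element of $H_\varphi$. In particular, $H_\varphi$ has finite index in $\LAut(\varphi)$. The group $\LPAut(\varphi)$ is generated by the $P^v_g$ with $g\in L_v$.

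If $\varphi$ is non-collapsing, then every automorphism which is compatible with a graph symmetry of $\Lambda$ is liftable.
\end{theorem}
\begin{proof}
Let $f\in\LAut(\varphi)$. By Proposition~\ref{prop:symmetry}, there is a liftable graph symmetry $\sigma$ with $\sigma^{-1}f\in G_\varphi$. By Propositions~\ref{prop:full} and~\ref{prop:cosets}, we can write $\sigma^{-1}f=hp$, where $h\in H_\varphi$ and $p=P^{v_1}_{g_1}\cdots P^{v_k}_{g_k}$ with distinct $v_i$. Then $p$ is liftable, and $g_i=\omega_{v_i}(p)$. Proposition~\ref{prop:obstruction} gives $g_i\in L_{v_i}$, so $p\in H_\varphi$.

Now let $f\in\LPAut(\varphi)$. Add all one-vertex subgraphs to $\cG_\varphi$, and let $G^{\mathrm c}$ be the resulting relative group. It has the same blocks as $G_\varphi$ and contains no transvections. We have $f\in G^{\mathrm c}$ by Proposition~\ref{prop:symmetry}. Let $\mathcal P$ be generated by the $P^v_g$ with $g\in L_v$, and let $H^{\mathrm c}$ be generated by $\mathcal P$ and the inversions. Then $H^{\mathrm c}$ is full in $G^{\mathrm c}$, and the argument above gives $f\in H^{\mathrm c}$. Inversions normalize $\mathcal P$, and the group they generate acts faithfully on $H_1(A_\Gamma;\Z/3)$. So $f\in H^{\mathrm c}[3]=\mathcal P$, and
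\begin{equation}\label{eq:pure}
\LPAut(\varphi)=\mathcal P=H^{\mathrm c}[3].
\end{equation}

The last assertion follows from Proposition~\ref{prop:symmetry}(1), since $G_\varphi=H_\varphi\leq\LAut(\varphi)$ in the non-collapsing case.
\end{proof}

Each $L_v$ is finitely generated, and in the non-collapsing case it is spanned by the indicator functions of the $v$-blocks. This proves Theorem~\ref{main}(1) and (2). It also proves Theorem~\ref{relative} except for the last sentence, which is Example~\ref{ex:realize}.

\section{Classifying spaces}\label{sec:VF}

The induction below follows the scheme of restriction homomorphisms of \cite{DW}. The additional points are that fullness passes to kernels and images, and that at the end of the induction the ambient group is virtually abelian or has no proper full subgroup. We use that type F is closed under extensions and under passing to finite-index subgroups.

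\begin{theorem}\label{thm:VF}
Let $K$ be a full subgroup of $G=\Aut^0(A_\Gamma;\cG)$, for an arbitrary family $\cG$. Then $\overline K[3]$ and $K[3]$ are of type F.
\end{theorem}

Applied to $H_\varphi$ and, by \eqref{eq:pure}, to $H^{\mathrm c}$, this proves Theorem~\ref{main}(3).

\begin{proof}
The group $K[3]$ is an extension of $\overline K[3]$ by $\Inn(A_\Gamma)$, which is a RAAG and hence of type F. So it suffices to treat $\overline K[3]$. We may assume that $\cG$ consists of all invariant subgraphs. We induct on the number of vertices of $\Gamma$, and then on the number of subgraphs which are not invariant.

\medskip\noindent\textbf{Case 1: some proper invariant subgraph $\Delta$ has a subgraph which is not invariant.}
Let $R$ be the restriction homomorphism to $\Out(A_\Delta)$.

\smallskip\noindent\emph{The kernel.}
Let $G'\leq G$ be the relative group obtained by adding all subgraphs of $\Delta$ to $\cG$, and put $K'=K\cap G'$. To see that $K'$ is full in $G'$, we only need to consider a block $S$ of $G'$ shared by $v$ and $w$. With respect to $G$, the set $S$ is a union of $v$-blocks and also a union of $w$-blocks, and it contains neither $v$ nor $w$. So it misses the $w$-block of $v$. By Lemma~\ref{lem:nest}, all $v$-blocks in $S$ are shared, and therefore $P^v_S\in K$. By induction, $\overline{K'}[3]$ is of type F.

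Clearly $\ker R\leq\overline{G'}$. A transvection in $G'$ fixes $\Delta$ pointwise. For every vertex $v$, the set $\Delta\setminus\st(v)$ meets at most one $v$-block of $G'$, so $R$ kills the partial conjugations of $G'$. Thus $R(\overline{G'})$ is generated by inversions and acts faithfully on $H_1(A_\Delta;\Z/3)$. It follows that $\overline K[3]\cap\ker R=\overline{K'}[3]$.

\smallskip\noindent\emph{The image.}
Let $G''=\Aut^0(A_\Delta;\{\Theta\cap\Delta\mid\Theta\in\cG\})$. By Theorem~\ref{thm:DW}(4), the preimage $K''$ of $R(\overline K)$ in $\Aut(A_\Delta)$ is a subgroup of $G''$. We check that it is full. It contains the inner automorphisms and the inversions. If $T_x^y\in G''$, then $y\in\Gamma_{\succeq x}\cap\Delta$, so this transvection is the restriction of one in $K$.

For $v\in\Delta$, the $v$-blocks of $G''$ are the nonempty sets $C\cap\Delta$, where $C$ is a $v$-block of $G$. Indeed, related vertices for $G''$ are related for $G$, and two distinct vertices of $C\cap\Delta$ both lie in $\widehat C\cap\Delta$, which omits $v$. Suppose that a block $S$ of $G''$ is shared by $v$ and $w$. Then $S=C\cap\Delta=C'\cap\Delta$, where $C$ is a $v$-block and $C'$ is a $w$-block of $G$. We have $w\notin C$ and $v\notin C'$, so $C=C'$ by Lemma~\ref{lem:nest}. Hence $P^v_S$ is the restriction of $P^v_C\in K$, and $K''$ is full.

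By induction, $\overline{K''}[3]$ is of type F, and so is its finite-index subgroup $R(\overline K[3])$. Thus $\overline K[3]$ is an extension of two groups of type F.

\medskip\noindent\textbf{Case 2: every subgraph of a proper invariant subgraph is invariant.}
We show that $K=G$ or that $\overline G[3]$ is a finitely generated abelian group. This suffices, since $\overline G[3]$ is of type F, and in particular torsion-free, by Theorem~\ref{thm:DW}(5).

Let $Z$ be the set of vertices adjacent to all others. It is invariant by (I1) and (I2). If $Z=\Gamma$, then all partial conjugations are trivial and $K=G$. Assume that $Z\neq\Gamma$. Define a graph $\Gamma^*$ on $V\Gamma\setminus Z$ by joining two vertices when they lie in a common proper invariant subgraph. In that case the pair itself is invariant, so:
\begin{itemize}
\item[$(*)$] for every vertex $v$, a proper invariant subgraph meets at most one $v$-block.
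\end{itemize}
Suppose that $x,y\notin Z$ are adjacent in $\Gamma$. Then $\Gamma_{\succeq x}\subseteq\st(y)\neq\Gamma$, so $\{x\}$ is invariant. By Lemma~\ref{lem:invariant}(2), $\st(x)$ is a proper invariant subgraph, so $x$ and $y$ are joined in $\Gamma^*$. Consequently the $v$-blocks are exactly the components of $\Gamma^*\setminus\st(v)$, where stars are still taken in $\Gamma$.

\smallskip\noindent\emph{Suppose that $\Gamma^*$ is disconnected.}
Let $D$ be a component of $\Gamma^*$ with at least two vertices. Each vertex of $D$ lies in a proper invariant subgraph, and so is itself invariant. Also $D$ is a $t$-block for each $t\notin D\cup Z$. Thus $D\cup Z$ satisfies (I1) and (I2), and it is proper. It follows that every component of $\Gamma^*$ is complete.

So if $v$ lies in a component $D$, then the $v$-blocks are the components $D'\neq D$, together with $D\setminus\st(v)$ if this is nonempty. If there is only one $v$-block, the corresponding partial conjugation is inner. Otherwise, each $D'$ is shared with any vertex $w$ taken from another $v$-block. Since $K$ contains the inner automorphisms, it contains $P^v_C$ for every $v$-block $C$. Therefore $K=G$.

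\smallskip\noindent\emph{Suppose that $\Gamma^*$ is connected.}
It has at least two vertices, so every vertex of $\Gamma^*$ lies in a proper invariant subgraph. The same is true of the vertices of $Z$. Hence all one-vertex subgraphs are invariant, and $G$ contains no transvection.

Assume that some block $S$ is shared by $v$ and $w$. There is an edge of $\Gamma^*$ from some $s\in S$ to some $y\notin S$, and necessarily $y\in\lk(v)\cap\lk(w)$. By Lemma~\ref{lem:invariant}(2), the subgraph $\{s,y\}\cup\lk(y)$ is invariant. It contains $s$ and $w$, which lie in different $v$-blocks, so by $(*)$ it is all of $\Gamma$. Then at most one vertex lies outside $\st(y)$, and so $\Gamma\setminus\{y\}$ satisfies (I1) and (I2). This proper invariant subgraph contains $s$ and $w$, contradicting $(*)$.

Thus there are no shared blocks. By Lemma~\ref{lem:commute}, after adjusting weights by constants, all partial conjugations in $G$ commute in $\overline G$. The finitely generated abelian group that they generate is normalized by the inversions, and so it equals $\overline G[3]$.
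\end{proof}

\section{Lifts of the identity}\label{sec:identity}

In this section $\varphi$ is a covering map of graphs, and $\Deck(\varphi)$ is the group of graph symmetries $\mu$ of $\Lambda$ with $\varphi\mu=\varphi$.

\begin{proof}[Proof of Theorem~\ref{kernel}]
Suppose that $\Gamma$, and hence $\Lambda$, has no isolated vertex. Each $\Lambda_{\gtrsim x}$ lies in the star of a neighbour of $x$, so $\varphi$ is injective on it. In particular $\phi$ is reduced, and so is $\sigma^{-1}\phi\tau$ for any graph symmetries $\sigma$ and $\tau$. By Lemma~\ref{lem:nielsen}, we may take $\beta$ in Proposition~\ref{prop:symmetry} to be a graph symmetry. So a liftable graph symmetry $\sigma$ lifts to the graph symmetry $\tau\beta^{-1}$.

Let $F=\tau F_0\in\FD(\varphi)$, and apply this with $f$ and $\sigma$ the identity. We get $F=\mu F'$, where $\mu=\tau\beta^{-1}\in\Deck(\varphi)$ and $F'=\beta F_0\in\FD(\varphi)\cap\Aut^0(A_\Lambda)$. For each vertex $x$, the homology classes of $x$ and $F'(x)$ lie in the span of $\Lambda_{\gtrsim x}$, and they have the same image in $H_1(A_\Gamma)$. They are therefore equal, and $F'\in\IA(A_\Lambda)$. As $\Deck(\varphi)$ is finite and acts faithfully on homology, we obtain the semidirect product and the finite index.

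Now suppose that $\Lambda$ has an isolated vertex $x$. Choose distinct vertices $u,u'$ with the same image, and put $k=(u')^{-1}u$. If $x\notin\{u,u'\}$, consider the automorphism $x\mapsto xk$. Otherwise $u$ and $u'$ are both isolated, and we consider the automorphism $u'\mapsto u'k$, $k\mapsto k$ of the free factor $\langle u',k\rangle$. Extended by the identity on the other vertices, each of these lifts the identity and has infinite order on homology.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Every relative group occurs]\label{ex:realize}
Let $\cG$ be a family of nonempty subgraphs of $\Gamma$. Let $\Lambda$ consist of one isolated vertex over each vertex of $\Gamma$, and of one further component $\Lambda_\Theta$ for each $\Theta\in\cG$. Here $\Lambda_\Theta$ is a star graph whose centre is sent to $1$ and whose leaves are sent bijectively to $\Theta$. This defines a non-collapsing standard surjection.

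Each $\Lambda_\Theta$ belongs to $\cI$. By (I1), a proper member of $\cI$ contains no isolated vertex of $\Lambda$. By (I2) at an isolated vertex, it lies in a single component. By (I1) again, it is empty, a centre, or a whole $\Lambda_\Theta$. Thus $\cG_\varphi=\cG\cup\{\emptyset,\Gamma\}$, and $G_\varphi=\Aut^0(A_\Gamma;\cG)$.
\end{example}

\begin{example}[Weights are necessary]\label{ex:weights}
Start with the $8$-cycle
\[x,\ a_1,\ y_1,\ b_1,\ z,\ a_2,\ y_2,\ b_2.\]
Form $\Lambda$ by adding two adjacent vertices $u_1,u_2$, joining $u_1$ to $b_1,b_2$, and joining $u_2$ to $a_1,a_2$. Let $\Gamma$ be the star graph with centre $c$ and leaves $v,x,y,z$. Define $\varphi$ by $u_i\mapsto v$, $y_i\mapsto y$, $a_i,b_i\mapsto c$, $x\mapsto x$ and $z\mapsto z$. This simplicial map collapses exactly one edge.

The graph $\Lambda$ has girth $5$ and minimal degree $2$, so no two distinct vertices are comparable under $\lesssim$. Hence no transvection of $A_\Gamma$ is liftable. The stars of $x,y_1,y_2,z$ have connected complements, so $L_x$, $L_y$ and $L_z$ consist of constants.

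On $X_v=\{x,y_1,y_2,z\}$, the star of $u_1$ separates $\{x,y_1\}$ from $\{y_2,z\}$, and the star of $u_2$ separates $\{x,y_2\}$ from $\{y_1,z\}$. So
\[L_v=\{g\mid g(x)+g(z)=2g(y)\}.\]
The only elements of $L_v$ with values in $\{0,1\}$ are constant. Thus every liftable partial conjugation is inner, and the liftable elementary automorphisms generate a finite subgroup of $\Out(A_\Gamma)$. However, the automorphism
\[y\mapsto vyv^{-1},\qquad z\mapsto v^2zv^{-2},\]
fixing $c$, $v$ and $x$, is liftable. It has infinite order in $\Out(A_\Gamma)$, since an element which commutes with $v$ and $x$ is central.
\end{example}

\begin{example}[A non-standard surjection]\label{ex:nonstandard}
Call a surjection $\pi:\F_{2r}\to Q$ from a free group \emph{padded} if it kills half of a basis. We use the classical fact that every $\alpha\in\Aut(Q)$ lifts along such a map. Indeed, if $\mathbf q$ is the image of the other half of the basis, then Nielsen moves give
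\[(\mathbf q,\mathbf 1)\to(\mathbf q,\alpha\mathbf q)\to(\mathbf 1,\alpha\mathbf q)\to(\alpha\mathbf q,\mathbf 1).\]

Let $Q=\langle a,t\mid ta^2t^{-1}=a^4\rangle$. By Collins and Levin \cite{CL}, $\Aut(Q)$ is not finitely generated. Choose a padded map $\pi:\F_4\to Q$, with kernel $N$. Put $A_\Gamma=\F_4\times\F_4$, and consider Mihailova's fibre product \cite{Mih}
\[M=\{(b,b')\in A_\Gamma\mid\pi(b)=\pi(b')\}.\]
It is finitely generated because $Q$ is finitely presented. Choose padded maps $\F_m\to A_\Gamma$ and $\F_n\to M$. Together with the trivial map on $\Z$, they define a surjection of RAAGs
\[\phi:A_\Lambda=\F_m*(\Z\times\F_n)\to A_\Gamma.\]

Let $L$ be the group of liftable automorphisms which preserve both direct factors of $A_\Gamma$. It has index at most two in the group of all liftable automorphisms. By the Kurosh subgroup theorem, every automorphism of $A_\Lambda$ preserves the conjugacy class of $\Z\times\F_n$. So $L$ preserves the conjugacy class of $M$. It therefore preserves the normal subgroup $M\cap(\F_4\times1)=N\times1$, and we obtain a homomorphism $L\to\Aut(Q)$.

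This homomorphism is onto. Indeed, any automorphism of $Q$ lifts to some $\gamma\in\Aut(\F_4)$. Then $\gamma\times\gamma$ maps $M$ onto itself, so it lifts to each of the two free factors of $A_\Lambda$. Hence $L$ is not finitely generated, and neither is the group of automorphisms that lift along $\phi$.
\end{example}

\end{document}
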